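\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Res}{Res}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmAone}{Theorem A1}
\newtheorem*{thmAtwo}{Theorem A2}

\title{Connectivity of quadrature domains and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

When a power series is integrated over the unit disc, only the constant term survives:
$$\int_{|z|<1} f\,\dd A=\pi f(0).$$
A change of variable gives a similar formula for the image of the disc under any univalent polynomial. For instance, if $\Omega=\{z+az^2:|z|<1\}$ with $0<a\le 1/2$, then
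$$\int_\Omega f\,\dd A=\pi(1+2a^2)f(0)+\pi a f'(0)$$
for all bounded analytic $f$. Domains on which integration reduces in this way to finitely many evaluations are known as {\it quadrature domains}. Their theory goes back to Davis \cite{Davis} and to Aharonov and Shapiro \cite{AS76}, and is closely tied to the Hele-Shaw flow \cite{Ric72}.

Quadrature domains can have holes, as Gustafsson \cite{Gus83} showed by working on the Schottky double. Lee and Makarov \cite{LM16} bounded the number of holes in terms of the nodes of the quadrature identity and their multiplicities, and in \cite{LM14} they showed that the bounds are sharp. Following an idea of Khavinson and \'Swi\c atek \cite{KS03}, their proof counts critical points of a dynamical system, the Schwarz reflection. For a smooth boundary they convert the reflection into an anti-rational map by quasiconformal surgery and apply Fatou's lemma. Singular boundaries are then reduced to smooth ones by the Hele-Shaw flow, with the help of Sakai's regularity and laminarity theorems.

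A second proof, which is the closest to ours, is due to Rashmita and Mukherjee \cite{RM25}. It uses neither surgery nor perturbation. They assign to each hole several critical points of a meromorphic function on the Schottky double and compare the total with the Riemann--Hurwitz formula. The critical points are found by a modulus argument and by hyperbolic geometry, separately for smooth boundaries, for singular boundaries without double points, and for boundaries with double points. They assume that the Schwarz reflection has no critical values on the boundary, and they obtain stronger inequalities, which also count singular points.

The purpose of this paper is to give a short proof of all the Lee--Makarov bounds, in which {\it the regularity of the boundary plays no role}. We do not need to know what the singular points look like, how the reflection behaves near them, or where its critical values lie. We do not recover the estimates for singular points in \cite{RM25}.

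Iteration of the Schwarz reflection and the treatment of multiple nodes are taken from \cite{LM16}, and the plan of counting critical points on the double, hole by hole, is that of \cite{RM25}. What is new is the way the critical points are produced. We show that every hole lies in a disc over which the double is at least three-sheeted. Otherwise the exchange of two sheets and the symmetry of the double would generate a dihedral group, and the maximum principle would yield a bounded, convex, non-constant sequence indexed by $\ZZ$. The convexity is a variant of Hadamard's three circles theorem. Composing a deck transformation with an involution is a familiar device in the dynamics of correspondences, see \cite{BP94,LLMM}.

Section~\ref{sec-QD} contains the definitions and the statement of the bounds. In Section~\ref{sec-double} we recall the classical passage to the Schottky double, with proofs. The main step is carried out in Section~\ref{sec-dyn}, and in Section~\ref{sec-count} we count the critical points.

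\section{Quadrature domains}\label{sec-QD}

Throughout, $\Omega\subsetneq\widehat\CC$ is a non-empty connected open set with
$$\Omega=\inte\clos\Omega,\qquad \infty\notin\partial\Omega,$$
and $C_A(\Omega)$ is the space of continuous functions on $\clos\Omega$ that are analytic in $\Omega$. The definitions below are those of \cite{LM16}, with contour integrals written as sums of residues.

\subsection{Bounded and unbounded domains}
A bounded $\Omega$ is a {\it bounded quadrature domain} if there is a rational function $r$, with all its poles in $\Omega$ and with $r(\infty)=0$, such that
\begin{equation}\label{QI}
\int_\Omega f\,\dd A=\pi\sum_{a\in\Omega}\Res_a\big(f(w)\,r(w)\,\dd w\big)
\end{equation}
for all $f\in C_A(\Omega)$. Thus the integral is a fixed finite combination of values of $f$ and its derivatives.

If $\infty\in\Omega$, then $\Omega$ is an {\it unbounded quadrature domain} if there is a rational function $r$, with all its poles in $\Omega$, such that \eqref{QI} holds for all $f\in C_A(\Omega)$ with $f(\infty)=0$. Here the sum includes $a=\infty$, and the integral is the limit of the integrals over $\Omega\cap\{|w|<\rho\}$ as $\rho\to\infty$.

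In both cases the poles of $r$ are the {\it nodes} of $\Omega$, and $d=\deg r$ is its {\it order}. We write $n$ for the number of distinct nodes. The components of $\widehat\CC\setminus\Omega$, bounded or not, will be called {\it holes}, and $\conn\Omega$ is the number of holes.

\subsection{Connectivity bounds}
The two theorems below, together called Theorem~A, are the main result of \cite{LM16}.

\begin{thmAone}
An unbounded quadrature domain of order $d\ge2$ satisfies
\begin{equation}\label{A1a}
\conn\Omega\le\min(d+n-1,\ 2d-2).
\end{equation}
If $\infty$ is a node, then also
\begin{equation}\label{A1b}
\conn\Omega\le d+n-2.
\end{equation}
\end{thmAone}

\begin{thmAtwo}
A bounded quadrature domain of order $d\ge3$ satisfies
\begin{equation}\label{A2a}
\conn\Omega\le\min(d+n-2,\ 2d-4).
\end{equation}
If every node has multiplicity at most $2$, then also
\begin{equation}\label{A2b}
\conn\Omega\le\min(d+n-3,\ 2d-4).
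\end{equation}
\end{thmAtwo}

All four right-hand sides are at least $1$, so only multiply connected domains need to be considered.

\section{Schwarz function and Schottky double}\label{sec-double}

Let $\Omega$ be a quadrature domain of either kind. The facts in this section, and the arguments for them, are classical; they go back to Aharonov and Shapiro \cite{AS76} and Gustafsson \cite{Gus83}.

\subsection{Schwarz function}

\begin{lemma}\label{lem-S}
There is a continuous function $S:\clos\Omega\to\widehat\CC$, meromorphic in $\Omega$, such that $S(z)=\overline z$ on $\partial\Omega$. It has the same poles as $r$, with the same multiplicities.
\end{lemma}

\begin{proof}
The Cauchy transform $C(z)=\frac1\pi\int_\Omega\frac{\dd A(w)}{z-w}$ is continuous in $\CC$, and $\overline z-C(z)$ is holomorphic in $\Omega$. (If $\infty\in\Omega$, this difference is the Cauchy transform of the compact set $\CC\setminus\Omega$, so it is holomorphic at $\infty$ too.) For finite $z\notin\clos\Omega$, the identity \eqref{QI} with $f(w)=1/(z-w)$ gives $C(z)=r(z)$. Such points accumulate at every point of $\partial\Omega$, because $\Omega=\inte\clos\Omega$. Hence $C=r$ on $\partial\Omega$, and we can take $S=r+\overline z-C$.
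\end{proof}

\begin{lemma}\label{lem-holes}
There are finitely many holes, and each has an interior point.
\end{lemma}

\begin{proof}
The polynomials $P(z,w)$ of degree at most $L$ in each variable for which $P(z,\overline z)$ is real form a real vector space of dimension $(L+1)^2$. At most $2L(d+1)$ real linear conditions are needed to make $P(z,S(z))$ free of poles in $\Omega$, so for large $L$ some non-constant $P$ has this property. Being real on $\partial\Omega$, the function $P(z,S(z))$ is constant. Thus $\partial\Omega$ lies in a level set of $P(z,\overline z)$. This level set is nowhere dense, and its complement, like any semi-algebraic set, has finitely many components \cite[\S2.4]{BCR}. Each component lies in $\Omega$ or outside $\clos\Omega$. Since $\Omega=\inte\clos\Omega$, the set $\widehat\CC\setminus\Omega$ is the union of the closures of the components of the second kind.
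\end{proof}

We define the {\it Schwarz reflection} on the whole sphere by
$$\sigma=\overline S\ \text{ on }\clos\Omega,\qquad \sigma={\rm id}\ \text{ on the holes}.$$
It is a continuous map $\widehat\CC\to\widehat\CC$.

\subsection{Schottky double}
Let $K_1,\dots,K_c$ be the holes, $c=\conn\Omega$. None of them is a point, so repeated use of the Riemann mapping theorem gives a conformal map $\phi:W\to\Omega$ from a domain $W$ bounded by $c$ disjoint analytic Jordan curves \cite[Ch.~6, \S5]{Ahlfors}. We call these curves {\it ovals}. The double of $W$ is a compact Riemann surface
$$M=W\sqcup\partial W\sqcup\iota W$$
of genus $c-1$, where $\iota$ is the anticonformal involution of $M$ that fixes $\partial W$ pointwise.

\begin{lemma}\label{lem-F}
The map $\phi$ extends to a meromorphic function $F:M\to\widehat\CC$ with $F(\partial W)=\partial\Omega$ and
\begin{equation}\label{Fi}
F\circ\iota=\sigma\circ F\quad\text{on }\clos W.
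\end{equation}
If $D$ is the degree of $F$ and $N$ is the number of its distinct poles, then
\begin{equation}\label{DN}
(D,N)=\begin{cases}(d,\ n)&\text{for bounded }\Omega,\\ (d+1,\ n+1)&\text{for unbounded }\Omega.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The functions $x=(\phi+S\circ\phi)/2$ and $y=(\phi-S\circ\phi)/(2\ii)$ are meromorphic in $W$, and their imaginary parts tend to $0$ at $\partial W$. By the reflection principle they extend meromorphically to $M$, with $x\circ\iota=\overline x$ and $y\circ\iota=\overline y$. Put $F=x+\ii y$. On $W$ we have $F=\phi$ and $F\circ\iota=\overline{x-\ii y}=\overline{S\circ\phi}$. By continuity we get $F(\partial W)=\partial\Omega$ and \eqref{Fi}. The poles of $F$ are therefore the points $\iota\phi^{-1}(a)$, where $a$ is a node, with the multiplicities of the nodes, together with the simple pole $\phi^{-1}(\infty)$ if $\Omega$ is unbounded.
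\end{proof}

Each of the $c$ ovals is mapped into one hole, and each of the $c$ holes meets $\partial\Omega$. So we can number the ovals $\gamma_1,\dots,\gamma_c$ in such a way that $F(\gamma_\ell)\subset K_\ell$.

\section{Dynamics of the Schwarz reflection}\label{sec-dyn}

In this section we assume $c\ge2$ and fix a hole $K$ with its oval $\gamma$. Critical points are always counted with multiplicity.

\subsection{Discs around a hole}
By a {\it disc around $K$} we mean a Jordan domain $U\subset\widehat\CC$ that contains $K$ and meets no other hole. Let $V$ be the component of $F^{-1}(U)$ containing $\gamma$; it meets no other oval. The map $F:V\to U$ is a branched covering, and we denote its degree by $k(U)$. Shrinking $U$ cannot increase $k(U)$.

\begin{lemma}\label{lem-disc}
{\rm(i)} $V$ contains $W\cap F^{-1}(U)$.

{\rm(ii)} $k(U)\ge2$, and $F$ has at least $k(U)$ critical points in $V$.
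\end{lemma}

\begin{proof}
(i) Since $U$ is connected, every component of $U\setminus K$ has a boundary point in $K$. Its preimage in $W$ is connected and accumulates on $\gamma$, so it lies in $V$.

(ii) The curve $\gamma$ does not separate $M$, because $W$ and $\iota W$ are also joined across another oval. Hence $V$ is not simply connected, so $k(U)\ne1$ and the Euler characteristic $\chi(V)$ is at most $0$. By the Riemann--Hurwitz formula, $V$ contains $k(U)-\chi(V)$ critical points.
\end{proof}

A continuum $E\subset\widehat\CC$ is {\it full} if its complement is connected. For example, $K$ is full, since every other hole meets $\clos\Omega$. A full continuum $E\supset K$ has arbitrarily small Jordan neighborhoods $U$ with $U\setminus E$ connected: take those bounded by level curves of the Riemann map of $\widehat\CC\setminus E$.

The {\it basin} of $K$ is the set $\bigcup_{j\ge0}\sigma^{-j}(K)$. Since $\sigma$ is the identity on the holes, different holes have disjoint basins. Theorem~A will be a consequence of the following statement.

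\begin{prop}\label{prop-three}
The basin of $K$ contains a full continuum $E\supset K$ such that $k(U)\ge3$ for every disc $U$ around $K$ that contains $E$.
\end{prop}

\subsection{Pulling back a hole}
For $j\ge0$, let $E_j$ be the component of $\sigma^{-j}(K)$ containing $K$, and let $T_j$ be the component of $F^{-1}(E_j)$ containing $\gamma$. These sets are compact, $E_0=K$, and
\begin{equation}\label{nest}
\sigma(E_{j+1})\subset E_j\subset E_{j+1},\qquad T_j\cup\iota T_j\subset T_{j+1}.
\end{equation}
Only the inclusion $\iota T_j\subset T_{j+1}$ needs a comment. By \eqref{Fi}, for every $p\in M$ one of the points $F(p)$, $F(\iota p)$ is the $\sigma$-image of the other. So $F(\iota T_j)$ is a connected subset of $\sigma^{-j-1}(K)$ that meets $K$. It therefore lies in $E_{j+1}$, and the inclusion follows because $\iota T_j$ is connected and contains $\gamma$.

\begin{lemma}\label{lem-pull}
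Suppose that $E_j$ is full and lies in a disc $U$ around $K$ with $k(U)=2$. Shrink $U$ so that $U\setminus E_j$ is connected, and let $\tau$ be the holomorphic involution of $V$ that exchanges the two sheets of $F:V\to U$. Then:

{\rm(i)} $T_j=V\cap F^{-1}(E_j)$, and with $R=W\cap F^{-1}(U\setminus E_j)$ we have
\begin{equation}\label{split}
V=R\sqcup T_j\sqcup\tau R,\qquad \tau R\subset\iota W;
\end{equation}

{\rm(ii)} $E_{j+1}$ is full.
\end{lemma}

\begin{proof}
(i) The degree is still $2$ after shrinking, by Lemma~\ref{lem-disc}. Since $U\setminus E_j\subset\Omega$, the set $R$ is mapped conformally onto $U\setminus E_j$. It is thus connected, and it lies in $V$ by Lemma~\ref{lem-disc}(i). The set $\tau R$ misses $W$, where $F$ is univalent, and it misses the ovals, which are mapped into the holes. Hence $\tau R\subset\iota W$, and
$$X:=V\cap F^{-1}(E_j)=V\setminus(R\cup\tau R).$$

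It remains to see that $X$ is connected. By Lemma~\ref{lem-disc}(ii), $F$ has a critical point $p_0\in V$. It is the only point of $V$ over $F(p_0)$, so it belongs to $X$. The map $F:X\to E_j$ is open and closed. Therefore any non-empty relatively open and closed subset of $X$ is mapped onto $E_j$, and so contains $p_0$. Thus $X$ is connected, and $X=T_j$.

(ii) The set $G=K\cup F(W\cap\iota V)$ is open, for its complement is the union of the other holes and the compact set $F((\clos W)\setminus\iota V)$. By \eqref{split},
$$G=H\cup F(\iota\tau R),\qquad\text{where}\quad H=K\cup F(\iota T_j\cap\clos W).$$
The set $H$ is compact, and it lies in $E_{j+1}$ by \eqref{nest}. The set $F(\iota\tau R)$ is connected, and it misses $E_{j+1}$, because by \eqref{Fi} its image under $\sigma$ is $F(\tau R)=U\setminus E_j$. So $H=G\cap E_{j+1}$ is both open and closed in $E_{j+1}$, which gives $E_{j+1}=H$.

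We have found a neighborhood $G$ of $E_{j+1}$ with $G\setminus E_{j+1}$ connected. Every component of $\widehat\CC\setminus E_{j+1}$ meets $G$, so there is only one.
\end{proof}

\subsection{Proof of Proposition \ref{prop-three}}
Suppose the proposition is false. Then every $E_j$ that is full lies in a disc of degree $2$. Since $E_0$ is full, Lemma~\ref{lem-pull} applies, by induction, for all $j$. It gives holomorphic involutions $\tau_j$, defined near $T_j$ and preserving $T_j$. At $p\in T_j$, the value $\tau_jp$ is $p$ if $p$ is critical, and is the other point of $T_j$ over $F(p)$ if not. Hence $\tau_{j+1}=\tau_j$ on $T_j$, and we obtain an involution $\tau$ of
$$T=\bigcup_{j\ge0}T_j\subset W\cup\gamma\cup\iota W.$$
By \eqref{nest}, $\iota$ is also an involution of $T$. Put
$$g=\iota\tau:T\to T,\qquad Y=T_0\cup\iota T_0.$$
Then $\iota g=g^{-1}\iota$. Each iterate $g^j$, $j\in\ZZ$, extends from the compact set $Y$ to a holomorphic or antiholomorphic map of a neighborhood of $Y$: in the composition defining it, use $\tau_J$ in place of $\tau$, with $J$ large.

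We claim that
\begin{equation}\label{bdry}
\partial Y\subset\tau\gamma\cup\iota\tau\gamma=g^{-1}\gamma\cup g\gamma.
\end{equation}
As $\iota Y=Y$, it suffices to show that every $p\in T_0\setminus\tau\gamma$ is an interior point of $Y$. Since $F(T_0)=K$, we have $T_0\subset\gamma\cup\iota W$, so $\tau p\in\iota W$. Then $\tau_0q\in\iota W$ for all $q$ near $p$, and \eqref{split} with $j=0$ shows that such a point $q$ belongs to $T_0$ unless it belongs to $W$. This settles the case $p\in\iota W$. If $p\in\gamma$, then $q$ and $\iota q$ are both near $p$ and one of them is outside $W$, so again $q\in Y$. This proves \eqref{bdry}.

Let $v$ be the harmonic function in $W$ with boundary values $0$ on $\gamma$ and $1$ on the other ovals. Then $0<v<1$ in $W$, and the formula $v\circ\iota=-v$ extends $v$ harmonically to $W\cup\gamma\cup\iota W$. Define
$$m_j=\max_{q\in\gamma}v(g^jq),\qquad j\in\ZZ.$$
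The function $h=v\circ g^j+v\circ g^j\circ\iota$ is harmonic near $Y$. For $q\in\gamma$ we have $\iota q=q$ and $\iota gq=g^{-1}q$, so
$$h(q)=2v(g^jq),\qquad h(gq)=h(g^{-1}q)=v(g^{j+1}q)+v(g^{j-1}q).$$
Since $\gamma\subset Y\ne M$, the maximum principle on $Y$ and \eqref{bdry} give
\begin{equation}\label{convex}
2m_j\le m_{j+1}+m_{j-1},\qquad j\in\ZZ.
\end{equation}
But $|m_j|\le1$, and a bounded convex sequence on $\ZZ$ is constant. So $m_1=m_{-1}=m_0=0$. By \eqref{bdry} and the maximum principle again, $v\le0$ on $Y$.

On the other hand, by Lemma~\ref{lem-holes} some $p\in T_0$ is mapped by $F$ to an interior point of $K$. It is not on $\gamma$, because $F(\gamma)\subset\partial\Omega$. Hence $\iota p\in Y\cap W$ and $v(\iota p)>0$, a contradiction. \qed

{\bf Remark.} For a smooth boundary, the curves $g^j\gamma$ in this argument would cut $T$ into a chain of annuli, and \eqref{convex} would be the three circles theorem. At a cusp or a double point the curves touch one another and the annuli are pinched. The maximum principle holds on any compact set $Y\ne M$, and this is why no cases have to be distinguished.

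\section{Proof of Theorem A}\label{sec-count}

\subsection{Counting critical points}
Let $c=\conn\Omega\ge2$. Proposition~\ref{prop-three} gives a full continuum for each hole. These continua lie in different basins, so they have pairwise disjoint Jordan neighborhoods $U_1,\dots,U_c$. Each $U_\ell$ is a disc around $K_\ell$ of degree $k_\ell\ge3$. If $\infty$ is a node, then it is a fixed point of $\sigma$ in $\Omega$ and belongs to no basin; in that case we choose the discs so that none contains $\infty$.

The corresponding sets $V_\ell\subset M$ are disjoint, and $V_\ell$ contains at least $k_\ell$ critical points by Lemma~\ref{lem-disc}. By the Riemann--Hurwitz formula, $F$ has $2D+2c-4$ critical points in all. Thus $3c\le2D+2c-4$, that is,
\begin{equation}\label{count1}
c\le2D-4.
\end{equation}

Now we repeat the count without the poles. They account for $D-N$ critical points, leaving $D+N+2c-4$. If $\infty\notin U_\ell$, then $V_\ell$ contains at least three of the remaining ones. At most one disc $U_\ell$ contains $\infty$. If there is such a disc, let $\nu$ be the number of distinct poles of $F$ in $V_\ell$. Their multiplicities add up to $k_\ell$, so they account for $k_\ell-\nu$ critical points, and $V_\ell$ contains at least $\nu$ others. If there is no such disc, put $\nu=3$. In both cases $3(c-1)+\nu\le D+N+2c-4$, that is,
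\begin{equation}\label{count2}
c\le D+N-1-\nu.
\end{equation}

\subsection{Unbounded domains}
By \eqref{DN}, the two inequalities read
$$c\le2d-2,\qquad c\le d+n+1-\nu.$$
If $\infty\in U_\ell$, then $V_\ell$ contains the simple pole $\phi^{-1}(\infty)$ by Lemma~\ref{lem-disc}(i), and it contains another pole because $k_\ell>1$. So $\nu\ge2$ in all cases, which proves \eqref{A1a}. If $\infty$ is a node, then $\nu=3$ by the choice of the discs, which proves \eqref{A1b}.

\subsection{Bounded domains}
Here $\infty$ lies in a hole, hence in some $U_\ell$, and the inequalities read
$$c\le2d-4,\qquad c\le d+n-1-\nu.$$
Since $\nu\ge1$, we get \eqref{A2a}. If every node has multiplicity at most $2$, then so does every pole of $F$, and $k_\ell\ge3$ forces $\nu\ge2$. This gives \eqref{A2b} and completes the proof of Theorem~A. \qed

\end{document}
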